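# The Qutrit ZX-calculus is Complete for Clifford+T: a Dichotomy for Rational Fragments in Prime Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which rational-angle fragments of the ZX-calculus in prime dimension $p$ can be made complete, scalars included, by finitely many rules. Let $G$ be a finite group of spider phases containing the group $G_0$ of stabilizer phases. A finite complete axiomatisation exists unless the index $[G:G_0]$ is a positive power of a prime other than $p$, and in that case none exists. In particular, we obtain a finite complete calculus for qutrit Clifford+T, and show that the metaplectic fragment Clifford+R has none. If non-zero scalars are ignored, finitely many rules are complete for every finite $G$. All the rules that we add to spider fusion and the stabilizer calculus act on at most two qudits.

## 1 Introduction

The ZX-calculus of Coecke and Duncan [1] describes quantum processes by diagrams and compares them by local rewriting. A set of rules is complete if it derives every equation that holds between the corresponding matrices. For stabilizer quantum mechanics, completeness was proved for qubits by Backens [2, 3], for qutrits by Wang [4], and for all odd prime dimensions by Booth and Carette [5] (see also [6]). Stabilizer computation is classically simulable, so one wants the same result for universal fragments. The case of qutrit Clifford+T was posed as a problem in [4].

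For qubits, Jeandel, Perdrix and Vilmart axiomatised Clifford+T [7]. They then treated every rational fragment containing the angle $\pi/4$, using an inference rule for cancelling scalars when the angles are not dyadic [8]. The qubit ZH-calculus is complete over many rings [9]. In higher dimensions there are complete calculi for all complex matrices [10, 11], but these have continuous labels, and their derivations need not stay in a given fragment. For the phase-free qudit ZH-calculus, [12] proves universality but not completeness. The recent presentations of Clifford circuits [13] and phase-affine circuits [14] in prime dimension concern non-universal gate sets.

Here we settle the question for every finite phase group $G\supseteq G_0$ in every prime dimension $p$. Call $G$ *exceptional* if $[G:G_0]=\ell^k$ with $k\ge1$ and $\ell\neq p$ prime. We prove that the fragment with phases in $G$ has a finite complete axiomatisation exactly when $G$ is not exceptional. In the exceptional case, finitely many rules still derive all equations between unitaries. Under the convention of [4], where non-zero scalars are ignored, they derive all equations. For qubit fragments containing $\pi/4$, the positive statement is essentially contained in [7, 8]. To our knowledge, the other non-stabilizer cases and the negative statement are new.

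The completeness proof writes a state as a product of commuting shears that share one auxiliary wire. The shear generalises the triangle of [7], and normal forms made of elementary matrices were used for qubits in [15]. Our shears are conjugated only by controlled Pauli operators. These are Clifford, so stabilizer completeness handles every step that involves many wires.

For the negative result, we reduce an exceptional fragment modulo a prime, where it collapses to the stabilizer fragment. The Lagrangian semantics of stabilizer diagrams [16] then gives an invariant, which on suitable diagrams can be changed only by a rule with many boundary wires.

## 2 Stabilizer quantum mechanics in prime dimension

### 2.1 Pauli operators and stabilizer maps

Fix a prime $p$ and put $\omega=e^{2\pi i/p}$. Let $\tau=\omega$ if $p$ is odd and $\tau=i$ if $p=2$. We identify $\mathbb F_p$ with $\{0,\dots,p-1\}$. We write $\mu_N$ for the group generated by $\zeta_N=e^{2\pi i/N}$, and $[\cdots]\in\{0,1\}$ for the truth value of a condition.

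A *phase* is a function $\phi:\mathbb F_p\to U(1)$ with $\phi(0)=1$. The *stabilizer phases* $x\mapsto\tau^{ax+bx^2}$ form a group $G_0$ of order $p^2$. Put
$$X|x\rangle=|x+1\rangle,\qquad Z|x\rangle=\omega^x|x\rangle,\qquad H|x\rangle=p^{-1/2}\sum_y\omega^{xy}|y\rangle,$$
$$Z_\phi|x\rangle=\phi(x)|x\rangle,\qquad X_\phi=HZ_\phi H^\dagger,\qquad |+\rangle=\sum_x|x\rangle .$$
Note that $HZH^\dagger=X^{-1}$. The all-zero basis state on any number of wires is $|\mathbf 0\rangle$, and a numerical subscript on a gate names its wire.

A *Pauli operator* is an operator $\tau^kX^uZ^v$ with $u,v\in\mathbb F_p^n$. A *Clifford circuit* is built from $H$, the gates $Z_\phi$ with $\phi\in G_0$, swaps, and $|x,y\rangle\mapsto|x,x+y\rangle$. A *stabilizer map* may also use $|0\rangle$, $\langle0|$ and the scalars $p^{\pm1/2}$. The non-zero stabilizer scalars form a subgroup $\Sigma$ of $\sqrt p^{\,\mathbb Z}\mu_{4p}$.

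A *quadratic phase* on $\mathbb F_p^n$ is a product of functions $\omega^{x_ix_j}$ and $\phi(x_i)$ with $\phi\in G_0$. The following facts are standard.

**Lemma 2.1** ([17, 18]).

(a) Every non-zero stabilizer state is $sV|\mathbf0\rangle$, with $s\in\Sigma$ and $V$ a Clifford circuit.

(b) Every non-zero stabilizer map has entries $\langle y|S|x\rangle=s\,\rho(x,y)\,[(x,y)\in\mathcal A]$, with $s\in\Sigma$, $\rho$ a quadratic phase and $\mathcal A$ an affine subspace.

(c) Every non-scalar Pauli operator is $\tau^kVX_1V^{-1}$ for some $k$ and some Clifford circuit $V$.

### 2.2 Lagrangian relations

For $\xi=(u,v)$ put $P_\xi=X^uZ^v$. The commutation phases of these operators define a symplectic form on $\mathbb F_p^{2n}$. A subspace of $\mathbb F_p^{2k}\oplus\mathbb F_p^{2n}$ on which the forms of the two summands agree has dimension at most $k+n$. If its dimension is $k+n$, it is a *Lagrangian relation*. Lagrangian relations are closed under relational composition and direct sum (see [16]).

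Let $M$ be a $p^n\times p^k$ matrix over a field with a chosen element $\omega$ of order $p$. Define the subspace
$$\operatorname{Pau}(M)=\{(\xi,\xi'):P_{\xi'}M=\lambda MP_\xi\text{ for some }\lambda\neq0\}.$$
The definition gives
$$\operatorname{Pau}(M')\circ\operatorname{Pau}(M)\subseteq\operatorname{Pau}(M'M),\qquad \operatorname{Pau}(M)\oplus\operatorname{Pau}(M')\subseteq\operatorname{Pau}(M\otimes M').\tag{1}$$

**Lemma 2.2.** If $M\ne0$, then $\dim\operatorname{Pau}(M)\le k+n$. If $M$ is a non-zero stabilizer map, then $\operatorname{Pau}(M)$ is Lagrangian.

**Proof.** Moving two Pauli operators through $M$ in both orders shows that the two forms agree on $\operatorname{Pau}(M)$. For a stabilizer map, bend the inputs into outputs. By Lemma 2.1(a), the resulting state is an eigenvector of $k+n$ independent Pauli operators. ∎

## 3 Fragments of the ZX-calculus

### 3.1 Diagrams and base rules

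Let $G\supseteq G_0$ be a group of phases. A *$G$-diagram* is a morphism of the free symmetric monoidal category generated by $H$, $H^\dagger$ and the green spiders $Z^{k,n}_\phi:k\to n$ with $\phi\in G$. The standard interpretation of a spider is
$$[\![Z_\phi^{k,n}]\!]=\sum_x\phi(x)\,|x\rangle^{\otimes n}\langle x|^{\otimes k}.$$
Red spiders are Hadamard conjugates of green ones, and cups and caps are phase-free green spiders. We write diagrams as terms, composing from right to left. The $G_0$-diagrams, or *stabilizer diagrams*, denote exactly the stabilizer maps.

**Theorem 3.1** ([3] for $p=2$, [5] for odd $p$). Two stabilizer diagrams with the same interpretation, including its scalar, are equal by the rules of the stabilizer ZX-calculus.

The generators in those papers are interdefinable with ours. The *base rules* are the stabilizer rules together with spider fusion, which multiplies phases in $G$. A *finite axiomatisation* consists of the base rules and finitely many further sound equations between $G$-diagrams.

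By Theorem 3.1, we may specify a stabilizer diagram by its matrix and use any true equation between stabilizer maps in a derivation. We do so throughout.

### 3.2 Representable functions

Let $G\neq G_0$ be finite, of exponent $N$. Write $G=G_p\times G'$, where $G_p\supseteq G_0$ is the Sylow $p$-subgroup. Let $m$ be the exponent of $G'$ if $G_p=G_0$, and let $m=N$ otherwise. In both cases $\tau$ and $\mu_m$ generate $\mu_N$. Put
$$R=\mathbb Z[\zeta_N,1/p],\qquad I=(1-\zeta_m)R .$$

If $G$ is exceptional, then $G_p=G_0$ and $m$ is a power of $\ell$, so $I\neq R$. Otherwise $m$ is divisible by $p$ or by two distinct primes. Since $1-\zeta_m$ divides every prime factor of $m$, we then have $I=R$.

The elements of $\Sigma$ are integral over $\mathbb Z[1/p]$, and $R$ is integrally closed. Hence
$$\Sigma\cap\mathbb Q(\zeta_N)\subseteq R^\times.\tag{2}$$

Call $f:\mathbb F_p^n\to\mathbb C$ *representable* if some $G$-diagram denotes $\sum_xf(x)|x\rangle$. Representable functions are closed under products, affine substitutions, summation over a variable, and multiplication by $\Sigma$. The next proof uses the familiar techniques of phase gadgets and finite differences of diagonal gates (compare [19, 20]).

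**Lemma 3.2.** Every function $\mathbb F_p^n\to\mu_m$ is representable.

**Proof.** It suffices to represent $\eta^{[x=0]}$ for $\eta$ in a generating set of $\mu_m$. For every phase $\phi$ and $b\in\mathbb F_p$,
$$\prod_{u\in\mathbb F_p^n}\frac{\phi(b+u\cdot x)}{\phi(u\cdot x)}=\phi(b)^{p^n[x=0]},\tag{3}$$
because $u\cdot x$ is uniformly distributed when $x\neq0$. If $G_p=G_0$, the numbers $\phi(b)^{p^n}$ with $\phi\in G'$ generate $\mu_m$, and we are done.

Otherwise take $\phi\in G_p\setminus G_0$ and put $\Delta_h\phi(x)=\phi(x+h)/\phi(x)$. All sufficiently high differences of $\phi$ are trivial, because the augmentation ideal of the group ring $(\mathbb Z/p^k)[\mathbb F_p]$ is nilpotent. Let $r$ be maximal such that $\Delta_{h_1}\cdots\Delta_{h_r}\phi$ is not always $1$. This expression is independent of $x$ and multiplicative in each $h_i$. It therefore equals $\omega^{ch_1\cdots h_r}$ with $c\ne0$.

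A phase with trivial third differences is determined, up to one of $p$ characters, by its second difference, which is one of $p$ bicharacters. There are thus at most $p^2$ such phases, and these are the elements of $G_0$. So $r\ge3$.

It follows that $\omega^{xyz}$ is representable, and hence so is
$$[w=xy]=p^{-1}\sum_z\omega^{z(xy-w)}.$$
We can now substitute any polynomial, and so any function $\mathbb F_p^n\to\mathbb F_p$, into a phase. Substituting $b[x=0]$ into $\phi'\in G$ gives $\phi'(b)^{[x=0]}$. The values $\phi'(b)$ generate $\mu_N=\mu_m$. ∎

**Lemma 3.3.** For every $f:\mathbb F_p^n\to I$, the function $1+f$ is representable.

**Proof.** The elements $\tau^j(\eta-1)$ with $\eta\in\mu_m$ span $I$ over $\mathbb Z[1/p]$, and $-1=\omega+\dots+\omega^{p-1}$. So there is a constant $C$ such that, for all large $k$, each $p^{4k}f(x)$ is a sum of at most $Cp^{4k}$ such elements.

For $z\in\mathbb F_p^{8k}$ put $g(z)=p^{-4k}\prod_i\tau^{z_i^2}$. The Gauss sum satisfies $(\sum_x\tau^{x^2})^8=p^4$, so $\sum_zg(z)=1$. Every residue modulo the order of $\tau$ is a sum of three squares of elements of $\{0,\dots,p-1\}$. Hence $g$ takes each value $p^{-4k}\tau^j$ at least $p^{8k-3}$ times.

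Take $k$ with $p^{8k-3}\ge Cp^{4k}$. For each $x$, assign to the terms $\tau^j(\eta-1)$ of $p^{4k}f(x)$ distinct points $z$ with $g(z)=p^{-4k}\tau^j$, and set $h(x,z)=\eta$ there. Set $h(x,z)=1$ elsewhere. Then $\sum_zg(z)h(x,z)=1+f(x)$, and $h$ is representable by Lemma 3.2. ∎

Thus a non-exceptional fragment with $G\ne G_0$ contains all $p^n\times p^k$ matrices over $R$.

For exceptional $G$ we also consider the *starred calculus*, which has one extra generator $\star:0\to0$ denoting $1/\ell$. There we take $I=R=\mathbb Z[\zeta_N,1/(p\ell)]$. Lemma 3.3 remains true. Indeed, any function with values in the new ring is $\ell^{-k}f$, where $f$ has values in the old ideal, and $f(x)=\sum_z\omega^z(1+[z=0]f(x))$.

### 3.3 Reduction to stabilizer diagrams

**Definition 3.4.** A phase group $G$, finite or not, is *degenerate* if $G=G_0A$ for a subgroup $A\neq1$ with the following property. Some discrete valuation ring $\mathcal O\subset\mathbb C$, with maximal ideal $\mathfrak m$, contains $\tau$ and $p^{-1/2}$, and all values of phases in $A$ lie in $1+\mathfrak m$.

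An exceptional group is degenerate: take $A=G'$, and localise the integers of $\mathbb Q(\zeta_N,\sqrt p)$ at a prime above $\ell$.

For degenerate $G$, the prime $p$ is a unit in $\mathcal O$. The powers of $\tau$ therefore stay distinct modulo $\mathfrak m$, and $G=G_0\times A$. Let $\bar D$ be the stabilizer diagram obtained from $D$ by deleting the $A$-components of its phases.

Among the numbers $\phi(b)-1$ with $\phi\in A$, choose one of least valuation and call it $\epsilon$. Then $\epsilon\neq0$, all diagrams have entries in $\mathcal O$, and
$$[\![D]\!]\equiv[\![\bar D]\!]\pmod\epsilon .$$
The non-zero entries of $[\![\bar D]\!]$ lie in $\Sigma\subseteq\mathcal O^\times$. Consequently
$$[\![D]\!]\equiv0\ (\mathrm{mod}\ \mathfrak m)\iff[\![\bar D]\!]=0\iff[\![D]\!]\equiv0\ (\mathrm{mod}\ \epsilon).\tag{4}$$
We call such a diagram *vanishing*. A diagram denoting an isometry is not vanishing, since its adjoint also has entries in $\mathcal O$.

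### 3.4 The new rules

From here to the end of Section 5.1, $G\ne G_0$ is finite and the calculus may be starred. The rules use three abbreviations.

**Diagonal gates.** For a state diagram $h$, let $\operatorname{diag}(h)$ be obtained by plugging each output of $h$ into one input of a phase-free spider $Z^{2,1}$. Two such gates commute by the base rules. Likewise, $\operatorname{diag}(h)$ commutes with every Clifford circuit that commutes with the basis projectors on its wires. In both cases, removing the plugged states leaves a true stabilizer equation.

**Shears.** Let $E=|1\rangle\langle0|$. For $c\in I$, let $U_c:1\to1$ be a diagram denoting $1+cE$. One exists by Lemma 3.3, since
$$\langle y|(1+cE)|x\rangle=p^{-1}\sum_z\omega^{z(y-x)}\bigl(1+c\,\omega^{-z}[x=0]\bigr).$$
For a Pauli operator $P$, the gate $C_P=\sum_{j=0}^{p-1}|j\rangle\langle j|\otimes P^j$ is a Clifford circuit. We call its control wire the *flag*. Define
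$$U_c(P)=C_P(U_c\otimes1)C_P^{-1},\qquad U\Bigl(\sum_vc_vX^v\Bigr)=\prod_vU_{c_v}(X^v)\quad(c_v\in I),$$
with the product taken in lexicographic order. Since $E^2=0$, the diagram $U(M)$ denotes $1+E\otimes M$.

**Controlled phases.** Let $\mathcal B$ be the finite set consisting of these one-qudit diagrams:

- $X_\phi$, for each $\phi\in G$ with all values in $1+I$;
- $s\otimes1$, for $s$ in a fixed finite, inverse-closed generating set of the group $\Sigma\cap(1+I)$;
- $\star\otimes1$, in the starred calculus.

Each $B\in\mathcal B$ denotes $H\operatorname{diag}(\beta)H^\dagger$ for some $\beta:\mathbb F_p\to1+I$. By Fourier inversion, $[\![B]\!]-1$ is an $I$-linear combination of powers of $X$. Inside $U(\cdot)$ we write $B$ for $[\![B]\!]$.

Using Lemma 3.3, choose a diagram for the function $h$ with $h(0,x)=1$ and $h(j,x)=\beta(x)$ for $j\neq0$. Put
$$\hat B=(1\otimes H)\operatorname{diag}(h)(1\otimes H^\dagger).$$
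This gate applies $B$ when the flag is non-zero. By the remark on diagonal gates, it derivably commutes with every $C_{X^v}$ having the same flag.

$$
\boxed{\begin{array}{ll}
U_0=1,\qquad U_aU_b=U_{a+b}&\text{(U1)}\\[2pt]
Z_\phi U_c=U_{\phi(1)c}\,Z_\phi&\text{(U2)}\\[2pt]
U_a(X)\,(U_b\otimes1)=(U_b\otimes1)\,U_a(X)&\text{(U3)}\\[2pt]
U_c(XZ^k)\,(1\otimes|0\rangle)=U_c(X)\,(1\otimes|0\rangle)&\text{(U4)}\\[2pt]
\hat B\,(|0\rangle\otimes1)=|0\rangle\otimes1&\text{(C1)}\\[2pt]
\hat B\,(U_c\otimes1)=U(cB)\,\hat B&\text{(C2)}\\[2pt]
\langle+|\otimes B=(\langle+|\otimes1)\,U(B-1)\,\hat B&\text{(C3)}
\end{array}}
$$

*Figure 1: The new rules, for $a,b,c\in I$, $\phi\in G_0$, $k\in\mathbb F_p$ and $B\in\mathcal B$.*

Rules (U1)–(U4) are sound because $[\![U_c(P)]\!]=1+cE\otimes P$ and $E^2=0$. Rules (C1)–(C3) are checked by considering zero and non-zero flag inputs separately. Lemma 4.2 will replace Figure 1 by finitely many equations.

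## 4 Normal forms

In this section, an equality of diagrams means derivable equality.

### 4.1 Products of shears

**Lemma 4.1.** The base rules and (U1)–(U3) give the following, for Pauli operators $P,Q$.

(a) If $S$ is a stabilizer map with $SP=QS$, then $(1\otimes S)U_c(P)=U_c(Q)(1\otimes S)$.

(b) $U_c(PQ)=C_PU_c(Q)C_P^{-1}$ and $U_c(\tau^kP)=U_{\tau^kc}(P)$.

(c) $U_a(P)$ and $U_b(Q)$ commute. Consequently $U(M)U(M')=U(M+M')$.

**Proof.** (a) Use the stabilizer equations $(1\otimes S)C_P^{\pm1}=C_Q^{\pm1}(1\otimes S)$.

(b) If $QP=\omega^rPQ$, then $C_{PQ}=C_PC_Q(Z_\phi\otimes1)$ with $\phi(j)=\omega^{rj(j-1)/2}$. Here $\phi\in G_0$ and $\phi(1)=1$, so $Z_\phi$ commutes with $U_c$ by (U2). This proves the first equation. For the second, take $Q=\tau^k$ and apply (U2) to the phase $j\mapsto\tau^{kj}$.

(c) Conjugating by $C_Q^{-1}$ and using (b), we may assume $Q=1$. If $P$ is a scalar, use (b) and (U1). Otherwise Lemma 2.1(c), together with (a) and (b), reduces the claim to (U3). The last assertion follows from (U1). ∎

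The next lemma handles denominators by the relation that defines the Baumslag–Solitar group $BS(1,q)$.

**Lemma 4.2.** For a suitable choice of the diagrams $U_c$, all of Figure 1 follows from the base rules and finitely many sound equations, each with at most two inputs and two outputs.

**Proof.** Choose a power $q>1$ of $p$ with $q\equiv1\pmod I$. This is possible because $R/I$ is finite. In the starred calculus take $q=p\ell$ instead. Then $I=\bigcup_kq^{-k}J$, where $J=(1-\zeta_m)\mathbb Z[\zeta_N]$.

Let $e_1,\dots,e_r$ be a $\mathbb Z$-basis of $J$, put $\mathcal E=\{\pm e_i\}$, and choose $U_e$ for $e\in\mathcal E$. By Lemma 3.3 there are gates $t,\bar t$, each of the form $\operatorname{diag}(h)$, with diagonals $(1,q^{-1},\dots,q^{-1})$ and $(1,q,\dots,q)$. For $c=q^{-k}\sum_in_ie_i$ with $k\geq0$ minimal, define
$$U_c=t^k\,U_{e_1}^{n_1}\cdots U_{e_r}^{n_r}\,\bar t^{\,k},$$
where $U_e^{-1}$ stands for $U_{-e}$.

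We impose (C1), (C3), the instances of (U2)–(U4) and (C2) with $a,b,c\in\mathcal E$, and
$$t\bar t=\bar tt=1,\qquad U_eU_{-e}=1,\qquad U_eU_{e'}=U_{e'}U_e,\qquad\bar tU_et=U_e^q\qquad(e,e'\in\mathcal E).\tag{5}$$
By (5), the formula for $U_c$ holds for non-minimal $k$ as well. Taking common denominators gives (U1) and $tU_c\bar t=U_{c/q}$.

On the flag, $t$ commutes with $Z_\phi$, $C_P$ and $\hat B$. So conjugating an instance of (U2), (U3), (U4) or (C2) by $t$ divides its parameters from $I$ by $q$. It therefore suffices to treat parameters in $J$, and these are sums of elements of $\mathcal E$.

By (U1), the derivable instances of (U2) and (U3) are closed under addition in each parameter. This gives these two rules in full, and hence Lemma 4.1. Part (c) of that lemma shows that the derivable instances of (U4) and (C2) are also closed under addition. For (U4), one moves each of the two commuting factors in turn next to $1\otimes|0\rangle$. ∎

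### 4.2 Transformations of normal forms

**Definition 4.3.** For $\psi=\sum_{v\in\mathbb F_p^n}\psi_v|v\rangle$ with all $\psi_v\in I$, the *normal form* of $|\mathbf0\rangle+\psi$ is
$$\Omega(\psi)=(\langle+|\otimes1)\;U\Bigl(\sum_v\psi_vX^v\Bigr)\;(|0\rangle\otimes|\mathbf0\rangle).$$

This diagram denotes $|\mathbf0\rangle+\psi$, so two normal forms with the same interpretation are identical. By (U1), $\Omega(0)=|\mathbf0\rangle$. We allow $n=0$.

**Lemma 4.4.** If $S$ is a stabilizer map with $S|\mathbf0\rangle=|\mathbf0\rangle$, then $S\,\Omega(\psi)=\Omega(S\psi)$.

**Proof.** We first treat three special cases.

*Linear maps.* Let $S|x\rangle=|Fx\rangle$ with $F$ linear, not necessarily square. Then $SX^v=X^{Fv}S$. Move $S$ through the shears by Lemma 4.1(a), absorb it in $|\mathbf0\rangle$, and collect terms by Lemma 4.1(c). This case includes permuting wires, adding a wire in state $|0\rangle$, and applying $\langle+|$ to a wire.

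*Quadratic phases.* Let $S|x\rangle=\rho(x)|x\rangle$. The Pauli operator $SX^vS^{-1}$ sends $|\mathbf0\rangle$ to $\rho(v)|v\rangle$, so it equals $\rho(v)X^vZ^{v'}$ for some $v'$. Moving $S$ through the shears therefore turns the factor indexed by $v$ into $U_{\rho(v)\psi_v}(X^vZ^{v'})$.

The map $L:|x\rangle\mapsto|xv\rangle$ from one wire satisfies $LX=X^vL$ and $LXZ^{v\cdot v'}=X^vZ^{v'}L$. Applying $1\otimes L$ to (U4) and using Lemma 4.1(a) gives
$$U_c(X^vZ^{v'})(1\otimes|\mathbf0\rangle)=U_c(X^v)(1\otimes|\mathbf0\rangle).$$
Since all the factors commute, we can apply this to each in turn. The result is $\Omega(S\psi)$.

*Post-selection.* Let $S=\langle0|\otimes1$, and fix $v$ with $v_1\ne0$. Given $c\in I$ and a vector $\chi$ over $I$, add a last wire and put
$$\Psi=\chi\otimes|0\rangle+c\,|v\rangle\otimes|1\rangle .$$
The stabilizer map $S\otimes\langle+|$ is unchanged if we precede it by the quadratic phase $\omega^{x_1x_{n+1}}$. Apply both versions to $\Omega(\Psi)$. The two cases already proved give
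$$S\,\Omega(\chi+c|v\rangle)=S\,\Omega(\chi+\omega^{v_1}c|v\rangle).$$
Now $1-\omega^{v_1}$ divides $p$, so it is a unit of $R$. We can therefore change $\psi_v$ by any element of $I$ without changing $S\,\Omega(\psi)$.

Remove in this way all coefficients with $v_1\neq0$. What remains is $\Omega(|0\rangle\otimes S\psi)$, which equals $|0\rangle\otimes\Omega(S\psi)$ by the linear case. Applying $S$ gives the claim.

*The general case.* Use Lemma 2.1(b). Since $S|\mathbf0\rangle=|\mathbf0\rangle$, we have $s=1$, and the only point $(0,y)$ of $\mathcal A$ is $(0,0)$. Thus $\mathcal A$ is the graph of a linear map defined on a subspace. For suitable linear maps $F,F'$,
$$S|x\rangle=\rho(x,Fx)\,[F'x=0]\,|Fx\rangle .$$
So $S$ is obtained by applying $|x\rangle\mapsto|x,Fx,F'x\rangle$, multiplying by $\rho$, post-selecting the third register on zero, and applying $\langle+|$ to each wire of the first. Each step is one of the special cases. ∎

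**Lemma 4.5.** Applying $B\in\mathcal B$ to a wire of a normal form gives a normal form. So does multiplication by a scalar in $\Sigma\cap(1+I)$, or by $\star$.

**Proof.** By Lemma 4.4 we may suppose that the wire is the first. Conjugate (C2) by $C_{X^v}$, which commutes with $\hat B$. Lemma 4.1 gives $\hat B\,U_c(X^v)=U(cX^vB_1)\,\hat B$. Hence $\hat B\,U(M)=U(B_1M)\,\hat B$ for $M=\sum_v\psi_vX^v$.

Using (C3), this identity, and then (C1), we get
$$\begin{aligned}B_1\Omega(\psi)&=(\langle+|\otimes1)\,U(B_1-1)\,\hat B\,U(M)\,(|0\rangle\otimes|\mathbf0\rangle)\\&=(\langle+|\otimes1)\,U(B_1-1+B_1M)\,(|0\rangle\otimes|\mathbf0\rangle),\end{aligned}$$
which is a normal form.

For a scalar, add a wire in state $|0\rangle$, apply to it the corresponding elements of $\mathcal B$, and post-select it on $\langle0|$. The first and last steps are covered by Lemma 4.4. ∎

## 5 Completeness

### 5.1 Comparing normal forms

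We use the finite axiomatisation of Lemma 4.2. Bending wires is reversible under the base rules, so it suffices to compare states.

**Theorem 5.1.** If $I=R$, the rules are complete. This applies to every finite non-exceptional $G\ne G_0$, and to the starred calculus of every exceptional $G$.

**Proof.** Call a diagram *good* if, applied to any wires of a diagram $s\,\Omega(\psi)$ with $s\in\Sigma$, it derivably gives another diagram of that form. Good diagrams are closed under composition. They include the scalars in $\Sigma$, the stabilizer maps preserving $|\mathbf0\rangle$, and $\star$ if it is present. Since $I=R$, they also include every $X_\phi$ with $\phi\in G$.

The Euler decomposition of the Hadamard gate reads $H=sZ_\theta X_\theta Z_\theta$ with $s\in\Sigma$. Here $\theta(x)=\omega^{2^{-1}x^2}$ for odd $p$, and $\theta(x)=i^x$ for $p=2$. So $H$ is good, and therefore so are $H^\dagger=H^3$, all $Z_\phi=H^\dagger X_\phi H$, and $|+\rangle=\sqrt pH|0\rangle$.

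A phase-free spider with at least one input preserves $|\mathbf0\rangle$. By fusion, all generators are thus good. Starting from the empty diagram $\Omega(0)$, we conclude that every state diagram equals some $s\,\Omega(\psi)$.

Suppose that $s\,\Omega(\psi)$ and $s'\,\Omega(\psi')$ denote the same non-zero vector. Then $s/s'\in\mathbb Q(\zeta_N)$, so $s/s'\in R=1+I$ by (2). By Lemma 4.5, $(s/s')\,\Omega(\psi)$ equals a normal form. By soundness, that normal form is $\Omega(\psi')$.

If both diagrams denote zero, then $\psi=\psi'=-|\mathbf0\rangle$. The gate $X$ is $X_\phi$ for $\phi(x)=\omega^{-x}$. So Lemmas 4.4 and 4.5 rewrite the zero stabilizer diagram $(\langle0|\otimes1)X_1|\mathbf0\rangle$ into $\Omega(-|\mathbf0\rangle)$. Both diagrams thus equal zero stabilizer diagrams, and Theorem 3.1 applies. ∎

**Theorem 5.2.** If $G$ is exceptional, the unstarred rules derive every true equation between non-vanishing diagrams.

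**Proof.** Let $D$ be a non-vanishing state diagram. Unfuse the $G'$-component $\phi_i$ of each phase as a state $\sqrt p\,H^\dagger X_{\phi_i}|0\rangle$. This gives
$$D=S\circ\bigotimes_iX_{\phi_i}|0\rangle,$$
where $S$ is a stabilizer map with $S|\mathbf0\rangle=[\![\bar D]\!]\neq0$. Each $X_{\phi_i}$ lies in $\mathcal B$, so the tensor product equals a normal form. Write $S|\mathbf0\rangle=sV|\mathbf0\rangle$ by Lemma 2.1(a). Lemma 4.4, applied to $s^{-1}V^{-1}S$, gives $D=sV\,\Omega(\psi)$ for some $\psi$.

Let $D'=s'V'\,\Omega(\psi')$ have the same interpretation, and put $W=(s'V')^{-1}sV$. Then
$$W(|\mathbf0\rangle+\psi)=|\mathbf0\rangle+\psi' .$$
The right side is non-zero because $I\ne R$. By Lemma 2.1(b), the non-zero entries of $W$ have the form $\sigma\tau^j$ for a single $\sigma\in\Sigma$. The displayed equation forces $\sigma\in\mathbb Q(\zeta_N)$, so these entries are units of $R$ by (2).

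It follows that $W|\mathbf0\rangle\equiv|\mathbf0\rangle\pmod I$. Since $I$ contains no unit, $W|\mathbf0\rangle=u|\mathbf0\rangle$ with $u\in\Sigma\cap(1+I)$. Apply Lemma 4.4 to $u^{-1}W$ and Lemma 4.5 to $u$. They rewrite $W\,\Omega(\psi)$ into a normal form, which must be $\Omega(\psi')$. Hence $D=D'$ is derivable. ∎

### 5.2 Fragments with no finite axiomatisation

The last step of the next proof counts Pauli symmetries, as in the stabilizer nullity of [21], but over the residue field.

**Theorem 5.3.** Let $G$ be degenerate and $n\geq2$. There are state diagrams $D_n,D_n'$ on $n+1$ wires with equal interpretations and the following property. Every derivation of $D_n=D'_n$ from sound equations uses an equation whose sides are vanishing, denote a non-zero map, and have at least $n$ boundary wires. In particular, there is no finite complete axiomatisation of $G$-diagrams.

**Proof.** *The invariant.* For a generator $g$ put $\Lambda(g)=\operatorname{Pau}([\![\bar g]\!])$. This is Lagrangian by Lemma 2.2, or trivially so if $g$ has no legs. Extend $\Lambda$ to all diagrams by relational composition and direct sum. Then $\Lambda(D)$ is always Lagrangian.

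By (1) and induction,
$$\Lambda(D)\subseteq\operatorname{Pau}([\![D]\!]\bmod\mathfrak m).\tag{6}$$
If $D$ is not vanishing, Lemma 2.2 makes this an equality. So a sound equation between non-vanishing diagrams preserves $\Lambda$ in every context.

*The two diagrams.* Write $\epsilon=\phi(b)-1$ as in Section 3.3, and put $a=\phi(b)^{p^{n+2}}$. Then $(a-1)/\epsilon\equiv p^{n+2}\pmod{\mathfrak m}$, so this quotient is a unit. By (3), $a^g$ is representable for every $\{0,1\}$-valued function $g$ of at most $n+2$ variables.

For $x\in\mathbb F_p^n$ and $y,z\in\mathbb F_p$, form the diagrams
$$D_n:\ \sum_z\omega^z\,a^{[x\neq0][y=0][z=0]},\qquad D_n':\ \Bigl(\sum_z\omega^z\,a^{[x\ne0][z=0]}\Bigr)\otimes|0\rangle_y .$$
In each case we take any diagram for the indicated power of $a$ and apply the effect $\sum_z\omega^z\langle z|$. Both diagrams denote $(a-1)f$, where
$$f=\sum_{x\ne0}|x,0\rangle .$$

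The diagram for the power of $a$ in $D_n$ reduces modulo $\mathfrak m$ to the all-ones vector. By the equality case of (6), its relation contains the Pauli operator $X$ on wire $y$. Hence so does $\Lambda(D_n)$. But $\Lambda(D_n')$ does not, since it is a direct sum whose summand on wire $y$ is $\operatorname{Pau}(|0\rangle)$. Thus $\Lambda(D_n)\ne\Lambda(D_n')$.

*The number of wires.* Some step of the derivation must therefore use an equation $\Gamma=\Gamma'$ with vanishing sides. Let $w$ be its number of boundary wires, and let $\gamma$ be the vector of entries of $[\![\Gamma]\!]$. After bending wires, the context of this step is a diagram $K:w\to n+1$ with
$$(a-1)f=[\![K]\!]\,\gamma .$$
In particular $\gamma\neq0$. By (4), $\gamma$ is divisible by $\epsilon$. Dividing by $\epsilon$ and reducing, we find that $f$ lies in the image of $[\![K]\!]\bmod\mathfrak m$.

The relation $\Lambda(K)$ has dimension $w+n+1$. Its elements of the form $(0,\xi)$ form a subspace of dimension at least $(w+n+1)-2w=n+1-w$. By (6), $f$ is an eigenvector over $\mathcal O/\mathfrak m$ of $P_\xi$ for each such $\xi$.

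Suppose that $f$ is an eigenvector of $X^uZ^v$. Its support has $p^n-1$ elements, so it is not invariant under a non-zero translation, and $u=0$. Next, $v\cdot(x,0)$ must be constant on $x\ne0$. As $n\ge2$, this linear form vanishes at some $x\neq0$, so it vanishes everywhere. Only the powers of $Z$ on wire $y$ remain. Therefore $n+1-w\le1$, that is, $w\geq n$.

Finally, no base rule has the stated property. A vanishing stabilizer diagram denotes zero, and a spider with at least one leg has an entry equal to $1$. So a finite axiomatisation fails to derive $D_n=D_n'$ for large $n$. ∎

### 5.3 The classification

**Theorem 5.4.** Let $p$ be prime and let $G\supseteq G_0$ be a finite group of phases.

(a) The fragment with phases in $G$ has a finite complete axiomatisation if and only if $[G:G_0]$ is not a positive power of a prime other than $p$.

(b) For every $G$, a finite axiomatisation derives all true equations between diagrams denoting isometries.

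(c) For every $G$, the base rules and finitely many further rules are complete under the convention that non-zero scalars are ignored.

In the positive statements, the added rules have at most two inputs and two outputs.

**Proof.** For $G=G_0$ use Theorem 3.1. Otherwise (a) follows from Theorems 5.1 and 5.3, and (b) from Theorems 5.1 and 5.2.

For (c), suppose that $[\![D]\!]$ is a non-zero multiple of $[\![D']\!]$. If both are zero, they are equal. Otherwise, plug the same basis states and effects into both to obtain non-zero closed diagrams $d,d'$. Then $d'\otimes D$ and $d\otimes D'$ have equal interpretations.

In either case the exact equation is derivable, in the starred calculus if $G$ is exceptional. Erase every $\star$ from the rules and from the derivation. The rules become equations of $G$-diagrams that are sound up to non-zero scalars. Dropping $d$ and $d'$ gives $D=D'$. ∎

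Part (c) is consistent with (a), because its convention permits the insertion and deletion of arbitrary non-zero closed diagrams.

**Corollary 5.5.** With scalars retained, the following hold.

| Fragment | $[G:G_0]$ | Finite complete axiomatisation |
|---|---|---|
| Qutrit Clifford+T, with $T=\operatorname{diag}(1,\zeta_9,\zeta_9^{-1})$ | $3$ | yes |
| Clifford+T for $p\geq5$, with phase $\omega^{x^3}$ | $p$ | yes |
| Qutrit Clifford+R [22], with gate $\operatorname{diag}(1,1,-1)$ | $2$ | no |
| Qutrit, both angles multiples of $2\pi/(3k)$ | $k^2$ | unless $k$ is a positive power of a prime $\ne3$ |
| Qubit, angles multiples of $\pi/(2k)$ | $k$ | unless $k$ is a positive power of an odd prime |

The fragment of [4] is the case $k=1$ of the fourth row. The chain $k=1,2,6$ in that row shows that finite axiomatisability can be lost and then regained as a fragment grows.

Theorem 5.3 also applies to some irrational angles.

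**Corollary 5.6.** There is no finite complete axiomatisation when $G$ is generated by $G_0$ and a phase $\lambda^{[x=1]}$, in either of these cases:

(a) $\lambda$ is transcendental;

(b) $p=2$ and $\lambda=(-4+3i)/5$, which gives the phase group of Clifford+V.

**Proof.** Both groups are degenerate. For (a), localise $\overline{\mathbb Q}[\lambda]$ at $\lambda-1$. For (b), note that $\lambda-1=3(i-3)/5$, and localise $\mathbb Z[\zeta_8]$ at a prime above $3$. ∎

## 6 Conclusion and further work

In prime dimension, the index $[G:G_0]$ alone decides whether a finite phase group admits a finite complete ZX-calculus. This answers the qutrit Clifford+T question of [4]. Under the scalar convention of that paper, it extends completeness from the stabilizer phases to every finite phase group containing them.

Our rules are short in terms of shears and controlled phases, but Lemma 3.3 may expand these into large diagrams. We have not tried to make the expansions small or the rules independent, and doing so for qutrit Clifford+T would be useful in practice. The classification also leaves open composite dimensions, and finitely generated infinite phase groups that are not degenerate.
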